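# Distribution-freeness of iterated geometric ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that geometric (or spatial) ranks, which are not distribution-free in dimension $d\ge2$, become so asymptotically when the ranking is repeated. For almost every data set in $\mathbb R^d$, the ranks, the ranks of the ranks, and so on, converge. The limiting configuration approximates one universal law, with an error bound that depends only on $d$ and the sample size, and vanishes as the sample grows. This law has a density on a disc if $d=2$ and is uniform on a sphere if $d\ge3$. In the plane we also prove convergence at the population level, from every density. A single ranking behaves in the opposite way: under a moment of order $1/2$, the law of the ranks determines the distribution up to location and scale. Finally, we give an iteration that keeps the depth ranks and moves only the signs. In every dimension it carries every density to the spherical uniform law. It yields a closed-form two-sample test that is asymptotically distribution-free and consistent against all absolutely continuous alternatives.

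## 1 Introduction

A univariate cdf does two things. It identifies the distribution, and it sends every continuous distribution to the uniform one. The second property is what makes rank tests distribution-free. Two multivariate extensions are now prominent: the geometric cdf (Möttönen and Oja, 1995; Chaudhuri, 1996), which is a simple average, and the center-outward cdf (Chernozhukov et al., 2017; Hallin et al., 2021), which solves an optimal transport problem.

For the geometric cdf, the first property is well understood. Koltchinskii (1997) proved that it characterises the distribution, and Konen (2022) inverted it through a linear PDE. González-Sanz and Konen (2026) showed that its norm already suffices. The second property fails, and this is a main argument for preferring optimal transport. This paper determines how badly it fails and shows how to restore it using only the geometric cdf. We first recall the objects involved.

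**Definition 1.1.** Let $K(z)=z/|z|$ for $z\ne0$, and $K(0)=0$. The geometric cdf of a probability measure $P$ on $\mathbb R^d$ is
$$F_P(x)=\int K(x-z)\,dP(z).$$
For $Z\sim P$, the law of the rank $F_P(Z)$ is denoted by $\mathcal TP$.

If $P$ is the empirical measure of $x_1,\dots,x_N$, then $\mathcal TP$ is the empirical measure of the ranks $N^{-1}\sum_jK(x_i-x_j)$. Konen (2022) makes the length of the rank distribution-free as follows.

**Definition 1.2.** Let $w_P$ be the cdf of $|F_P(Z)|$. The relabeled geometric cdf is $\widetilde F_P=w_P(|F_P|)\,K(F_P)$.

The behaviour of the sign $K(F_P(Z))$ is left open there. Hallin and Konen (2024) repeat this question and ask whether $\widetilde F_P$ can coincide with the center-outward cdf.

When $d=1$, the law $\mathcal TP$ is the same for all continuous $P$. We prove in Section 3 that for $d\ge2$ the opposite holds: $\mathcal TP$ retains all of $P$ except location and scale. It follows that $\widetilde F_P$ is the center-outward cdf only for spherical laws. Our main results, in Section 5, show that repeating the ranking nevertheless erases $P$. The limit is the following law.

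**Definition 1.3.** Let $\sigma_2$ have density $(2\pi\rho_2)^{-1}(\rho_2^2-|x|^2)^{-1/2}$ on the disc of radius $\rho_2=\pi/4$. For $d\ge3$, let $\sigma_d$ be uniform on the centered sphere of radius $\rho_d=\frac12\mathbb E|\Theta-\Theta'|$, where $\Theta,\Theta'$ are independent and uniform on the unit sphere.

Section 2 collects the tools, and Section 4 identifies $\sigma_d$ as the only stable fixed point of $\mathcal T$. In Section 6 we treat relabeled ranks and testing. All proofs are in the Appendix.

The idea of ranking the ranks is not ours. As we recall it, Marden (1999) proposed it on numerical grounds as a route to distribution-freeness; we could not check this against his text. We know of no earlier proof that the procedure works. The laws $\sigma_d$ are known as minimisers of an interaction energy (Carrillo and Shu, 2023; Frank and Matzke, 2023). Those results concern minimisers and steady states, and do not say which of the many fixed points of $\mathcal T$ is reached.

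### Notation

Throughout, $d\ge2$. The closed unit ball is $\mathbb B$, and $B(x,t)$ is an open ball. Convergence of measures is weak convergence. A prime on a random vector denotes an independent copy. We write $\mathrm U_d$ for the law of $r\Theta$, with $r$ uniform on $[0,1]$ and independent of $\Theta$. The center-outward cdf of $P$ is the gradient of a convex function that sends $P$ to $\mathrm U_d$.

Let $M(z)=(I-K(z)K(z)^\top)/|z|$ be the derivative of $K$, with $M(0)=0$. The truncation $M^\delta(z)=\min(1,|z|/\delta)^2M(z)$ is continuous, has norm at most $1/\delta$, and increases to $M$ as $\delta\downarrow0$. Set
$$H_\mu=M*\mu,\qquad H^\delta_\mu=M^\delta*\mu,\qquad V_\mu=|\cdot|^{-1}*\mu .$$
Here $H_\mu(x)$ is a quadratic form with values in $[0,\infty]$. For non-atomic $\mu$ we have $\operatorname{tr}H_\mu=(d-1)V_\mu$.

## 2 Basics of the distance energy

For $X\sim\mu$, and whenever the moments exist, let
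$$h_\mu(x)=\mathbb E|x-X|,\qquad G(\mu)=\tfrac12\mathbb E|X-X'|,\qquad \Phi(\mu)=G(\mu)-\tfrac12\mathbb E|X|^2 .$$
We also write $G(X)$ and $\Phi(X)$. For a signed measure $\nu$ on $\mathbb B$ of total mass zero,
$$\|\nu\|^2:=-\iint|x-y|\,d\nu(x)\,d\nu(y)=c_d\int|\widehat\nu(\xi)|^2|\xi|^{-d-1}d\xi \tag{2.1}$$
with $c_d>0$ (Székely and Rizzo, 2013). This Hilbert norm metrises weak convergence of probability measures on $\mathbb B$. Expanding the square gives
$$G(\mu)=G(\sigma)+\int h_\sigma\,d(\mu-\sigma)-\tfrac12\|\mu-\sigma\|^2. \tag{2.2}$$

The first lemma shows that ranking increases $\Phi$.

**Lemma 2.1.** Let $X\sim\mu$, and let $Y$ be integrable and defined on the same probability space. Then $G(Y)\ge\mathbb E\langle Y,F_\mu(X)\rangle$, with equality if $Y=X$. For $Y=F_\mu(X)$,
$$\Phi(Y)\ge\tfrac12\mathbb E|Y|^2=\Phi(X)+\tfrac12\mathbb E|Y-X|^2,\tag{2.3}$$
where the equality requires $X$ to be square integrable.

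**Lemma 2.2.**

(i) The map $F_\mu$ is monotone. If $\mu$ is not supported on a line, then $F_\mu$ is injective and $H_\mu$ is everywhere positive definite.

(ii) At every point where $V_\mu<\infty$, hence Lebesgue-a.e., $F_\mu$ is differentiable with derivative $H_\mu$.

(iii) If $\mu_n\to\mu$ and $\mu$ is non-atomic, then $F_{\mu_n}\to F_\mu$ and $H^\delta_{\mu_n}\to H^\delta_\mu$ locally uniformly, and the limits are continuous. In particular $\mathcal T\mu_n\to\mathcal T\mu$.

The next lemma says that injective maps of a bounded set cannot keep expanding volume.

**Lemma 2.3.** Let $X_0$ have a density and take values in $\mathbb B$. Let $X_{k+1}=S_k(X_k)$, where $S_k:\mathbb B\to\mathbb B$ is Borel, injective and a.e. differentiable, with Jacobian determinant $J_k>0$ a.e. Then every $X_k$ has a density. Suppose further that $\log J_k\ge\tau_k\phi_k$ a.e., where $\tau_k>0$, $\sum\tau_k=\infty$, and the functions $\phi_k$ are uniformly bounded. Then
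$$\liminf_k\mathbb E\,\phi_k(X_k)\le0 .$$

## 3 Characterisation by the law of the ranks

The known characterisation theorems take a function on $\mathbb R^d$ as given. The next one uses only the law of the values of $F_P$.

**Theorem 3.1.** Let $Z\sim P$. Assume that $P$ is not supported on a line and that $\mathbb E|Z|^{1/2}<\infty$. A probability measure $Q$ satisfies $\mathcal TQ=\mathcal TP$ if and only if it is the law of $\lambda Z+b$ for some $\lambda>0$ and $b\in\mathbb R^d$.

If $P$ and $Q$ have finite first moments, the same holds with $\mathcal T^n$ in place of $\mathcal T$, for every $n\ge1$.

Thus no fixed number of rankings is distribution-free. The proof starts from the monotonicity behind displacement convexity (McCann, 1997). Its form for finitely many points is used in bearing-based formation control (Zhao et al., 2019). The theorem answers the two questions on signs recalled in Section 1.

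**Corollary 3.2.** Let $P$ have a density and a finite moment of order $1/2$. The following are equivalent:

(a) the sign $K(F_P(Z))$ is uniform on the sphere and independent of $|F_P(Z)|$;

(b) $\widetilde F_P$ equals the center-outward cdf $P$-a.e.;

(c) $P$ is spherically symmetric about some point.

## 4 Stable fixed points

Suitably scaled uniform laws on a segment, on a circle, or on the vertices of a regular polygon all satisfy $F_\mu(x)=x$ on their support. A second-order condition is needed to single out $\sigma_d$. For non-atomic $\mu$ on $\mathbb B$, let
$$\Lambda_\delta(\mu)=\int\Big(|x|^2\operatorname{tr}H_\mu^\delta(x)-x^\top H^\delta_\mu(x)x-(d-1)\langle x,F_\mu(x)\rangle\Big)d\mu(x).$$
This increases to a limit $\Lambda(\mu)\in(-\infty,\infty]$ as $\delta\downarrow0$.

**Proposition 4.1.** Assume that $\Lambda(\mu)\le0$. Assume also that, for $\mu$-a.e. $x$, the mass $\mu(B(x,t))$ is at most $2t$ for all $t>0$ and is $o(t)$ as $t\downarrow0$. Then $\mu$ is spherically symmetric about the origin.

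The idea of comparing $\mu$ with its small rotations comes from Carrillo and Shu (2023, Theorem 3.1). They treat local minimisers, and steady states whose Hessian is continuous and has a sign. The limit points that we meet have no known regularity, and in Section 6 they satisfy only the integrated inequality.

**Proposition 4.2.** Let $\mu$ be a non-atomic probability measure on $\mathbb B$ with $F_\mu(x)=x$ for $\mu$-a.e. $x$.

(i) If $H_\mu\le I$ $\mu$-a.e., then $\mu=\sigma_d$.

(ii) If $d=2$ and $V_\mu<\infty$ $\mu$-a.e., then $\mu=\sigma_2$.

Moreover, every probability measure $\nu$ on the unit disc satisfies
$$\Phi(\sigma_2)-\Phi(\nu)\ge\tfrac12\|\nu-\sigma_2\|^2.\tag{4.1}$$

## 5 Iterated ranks

For $\mathbf x=(x_1,\dots,x_N)$, let $R(\mathbf x)$ be the configuration of ranks,
$$R(\mathbf x)_i=\frac1N\sum_jK(x_i-x_j).$$

**Theorem 5.1.** For every $d\ge2$ there are constants $\varepsilon_N\to0$ with the following property. For $N\ge3$ and Lebesgue-almost every $\mathbf x\in(\mathbb R^d)^N$, the iterates $R^n(\mathbf x)$ converge to a configuration $(u_1,\dots,u_N)$, and
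$$\Big\|\frac1N\sum_{i=1}^N\delta_{u_i}-\sigma_d\Big\|\le\varepsilon_N .$$

The theorem applies almost surely to a random sample from any density, with no moment condition, and the bound does not involve the density. The $u_i$ are then exchangeable. Hence any fixed number of them are asymptotically independent with law $\sigma_d$, uniformly over all densities. An exceptional set is unavoidable, because regular polygons keep their shape.

In the plane, the limits in $N$ and $n$ can be taken in any way.

**Theorem 5.2.** If $P$ has a density on $\mathbb R^2$, then $\mathcal T^nP\to\sigma_2$. If $P_N$ is the empirical measure of a random sample from $P$ and $n_N\to\infty$, then $\mathcal T^{n_N}P_N\to\sigma_2$ almost surely.

## 6 Iterated signs

When $d\ge3$, the limit in Theorem 5.1 lives on a sphere, so the center-outward ordering is lost. We now keep the ordering given by the geometric depth and correct only the signs.

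Fix steps $\tau_k\in(0,1/2]$ with $\tau_k\to0$ and $\sum\tau_k=\infty$. Given any probability measure $P$, let $\mu_0$ be the law of $\widetilde F_P(Z)$. Let $\mu_{k+1}$ be the image of $\mu_k$ under
$$S_k(x)=|x|\,K\Big(x+\tau_k\big(|x|^2F_{\mu_k}(x)-\langle x,F_{\mu_k}(x)\rangle x\big)\Big).$$
This map turns $x$ towards its current rank and preserves $|x|$. Write $\Psi_n=S_{n-1}\circ\dots\circ S_0$. For a sample of size $N$, each step costs $O(dN^2)$ operations.

**Theorem 6.1.** Let $d\ge2$.

(i) For every $P$, we have $|x-y|^2\le3\cdot25^n\,|\Psi_n(x)-\Psi_n(y)|$ on $\mathbb B$.

(ii) If $P$ has a density, then $\mu_n\to\mathrm U_d$.

(iii) If $P_N\to P$, where $P$ has a density, and $n_N\to\infty$, then the measures $\mu_{n_N}$ computed from $P_N$ converge to $\mathrm U_d$.

The proof of (ii) is a form of the entropy dissipation argument known for Stein variational gradient descent (Liu, 2017). The limit $\mathrm U_d$ is the reference law of center-outward ranks and signs. Part (i) limits how fast differences between samples can be lost, which gives consistency.

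Take independent samples of sizes $m$ and $N-m$ from $P$ and $Q$, with $m/N\to p\in(0,1)$. Compute $\Psi_{n_N}\circ\widetilde F$ from the pooled empirical measure. Let $\nu_1,\nu_2$ be the empirical measures of the two transformed samples, and set
$$T_N=\frac{m(N-m)}N\,\|\nu_1-\nu_2\|^2 .$$

**Corollary 6.2.** Let $P$ and $Q$ have densities. Let $n_N\to\infty$ with $n_N=o(\log N)$. If $P=Q$, then $T_N$ converges in distribution to a law that depends only on $d$. If $P\ne Q$, then $T_N\to\infty$ almost surely.

Deb and Sen (2023) obtain a consistent test of this form from optimal transport ranks. Their test is exactly distribution-free, but it requires solving an assignment problem.

## 7 Final comments

We have not obtained an explicit rate for $\varepsilon_N$, since the proof uses compactness. We expect Theorem 5.2 to hold for $d\ge3$ as well, but our volume argument for it is planar. We also do not know whether the moment condition in Theorem 3.1 can be removed.

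Theorems 5.2 and 6.1 assert convergence of laws. Convergence of the composed maps would define a distribution-free cdf from geometric ranks alone. This question, and the local power of the resulting tests, remain open.

## References

- Absil, P.-A., Mahony, R. and Andrews, B. (2005). Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16, 531–547.
- Carrillo, J. A. and Shu, R. (2023). From radial symmetry to fractal behavior of aggregation equilibria for repulsive–attractive potentials. *Calc. Var. PDE* 62. arXiv:2107.05079.
- Chaudhuri, P. (1996). On a geometric notion of quantiles for multivariate data. *JASA* 91, 862–872.
- Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Ann. Statist.* 45, 223–256.
- Deb, N. and Sen, B. (2023). Multivariate rank-based distribution-free nonparametric testing using measure transportation. *JASA* 118, 192–207.
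- Frank, R. L. and Matzke, R. W. (2023). Minimizers for an aggregation model with attractive–repulsive interaction. arXiv:2307.13769.
- Fremlin, D. H. (2001). *Measure Theory*, Vol. 2. Torres Fremlin.
- González-Sanz, A. and Konen, D. (2026). Preprint on characterisation by the spatial depth, as reported by Gnettner, Yeon and Kokoszka, arXiv:2607.16092.
- Hájek, J. (1960). Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5, 361–374.
- Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$. *Ann. Statist.* 49, 1139–1165.
- Hallin, M. and Konen, D. (2024). Multivariate quantiles: geometric and measure-transportation-based contours. arXiv:2401.02499.
- Koltchinskii, V. I. (1997). M-estimation, convexity and quantiles. *Ann. Statist.* 25, 435–477.
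- Konen, D. (2022). PDE characterisation of geometric distribution functions and quantiles. arXiv preprint.
- Landkof, N. S. (1972). *Foundations of Modern Potential Theory*. Springer.
- Lee, J. D., Panageas, I., Piliouras, G., Simchowitz, M., Jordan, M. I. and Recht, B. (2019). First-order methods almost always avoid strict saddle points. *Math. Program.* 176, 311–337.
- Liu, Q. (2017). Stein variational gradient descent as gradient flow. *NeurIPS* 30.
- Marden, J. I. (1999). Multivariate rank tests. In *Multivariate Analysis, Design of Experiments, and Survey Sampling*. Dekker.
- McCann, R. J. (1997). A convexity principle for interacting gases. *Adv. Math.* 128, 153–179.
- Möttönen, J. and Oja, H. (1995). Multivariate spatial sign and rank methods. *J. Nonparametr. Stat.* 5, 201–213.
- Székely, G. J. and Rizzo, M. L. (2013). Energy statistics: a class of statistics based on distances. *J. Statist. Plann. Inference* 143, 1249–1272.
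- Zhao, S., Li, Z. and Ding, Z. (2019). Bearing-only formation tracking control of multiagent systems. *IEEE Trans. Automat. Control* 64, 4541–4554.

# Appendices

## A Proofs for Section 2

**Proof of Lemma 2.1.** Since $K$ is odd,
$$\mathbb E\langle Y,F_\mu(X)\rangle=\tfrac12\mathbb E\langle Y-Y',K(X-X')\rangle\le G(Y),$$
with equality if $Y=X$. For $Y=F_\mu(X)$ this gives $G(Y)\ge\mathbb E|Y|^2$ and $G(X)=\mathbb E\langle X,Y\rangle$. These are (2.3). ∎

**Proof of Lemma 2.2.** (i) The map $K$ is a subgradient of the norm, hence monotone. If $z$ is off the line through $x\neq y$, then
$$\langle K(x-z)-K(y-z),x-y\rangle=(|x-z|+|y-z|)\big(1-\langle K(x-z),K(y-z)\rangle\big)>0 .$$
Likewise $\xi^\top M(x-z)\xi>0$ if $\xi\ne0$ and $z\notin x+\mathbb R\xi$.

(ii) Use dominated convergence and $|K(y-z)-K(x-z)|\le2|y-x|/|x-z|$. The function $V_\mu$ is locally integrable because $d\ge2$.

(iii) If $x_n\to x$, the images of $\mu_n$ under $z\mapsto x_n-z$ converge to a law with no atom at $0$. The functions $K$ and $M^\delta$ are bounded and continuous off $0$. Hence $F_{\mu_n}(x_n)\to F_\mu(x)$ and $H^\delta_{\mu_n}(x_n)\to H_\mu^\delta(x)$. ∎

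**Proof of Lemma 2.3.** The change of variables formula holds for an injective map on any measurable set where it is differentiable (Fremlin, 2001, 263D). So $X_{k+1}$ has a density $f_{k+1}$, and $f_{k+1}(X_{k+1})J_k(X_k)=f_k(X_k)$ a.s. Therefore
$$\sum_{k<n}\tau_k\phi_k(X_k)\le\log f_0(X_0)+\log\frac1{f_n(X_n)} .$$
As $\mathbb E[1/f_n(X_n)]\le\operatorname{vol}(\mathbb B)$, the right side is bounded above in probability. Divide the left side by $\sum_{k<n}\tau_k$. The quotient is uniformly bounded and its positive part tends to $0$ in probability. Its expectation thus has a nonpositive upper limit, which gives the claim. ∎

## B Proofs for Section 3

**Proof of Theorem 3.1.** Ranks are invariant under $z\mapsto\lambda z+b$, which gives one implication. Suppose that $\mathcal TP=\mathcal TQ$. Couple $X\sim P$ and $Y\sim Q$ so that $F_P(X)=F_Q(Y)$ a.s., and put
$$A=K(X-X')-K(Y-Y').$$
Then $\mathbb E[A\mid X,Y]=0$, and $A$ changes sign when the two copies are exchanged. So $\mathbb E\langle T(X)-T(X'),A\rangle=0$ for every bounded $T$. Since $|K(Y-Y')|\le1$, we also have
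$$\langle X-X',A\rangle\ge\tfrac12|X-X'||A|^2 .$$

Take $T(x)=c(x)x$ with $c(x)=\min(1,L/|x|)$. Consider the event $|X|\le|X'|$, $X\ne X'$, and write $c=c(X)$, $c'=c(X')$. Then $T(X)-T(X')=c'(X-X')+(c-c')X$. Young's inequality gives
$$\langle T(X)-T(X'),A\rangle\ge\frac{c'}4|X-X'||A|^2-\frac{(c-c')^2|X|^2}{c'|X-X'|}.$$
The last fraction vanishes if $|X'|\le L$. Otherwise let $s=\max(|X|,L)$. Then $c-c'=L(|X'|-s)/(s|X'|)$ and $|X-X'|\ge|X'|-s$. So the fraction is at most $L|X|^2/s^2\le L^{1/2}|X|^{1/2}$. By symmetry and independence,
$$\mathbb E\big[|X-X'||A|^2;\ |X|,|X'|\le L\big]\le8\,\mathbb E|X|^{1/2}\cdot L^{1/2}\,\mathbb P(|X|>L).$$
The right side tends to $0$ as $L\to\infty$. Thus $K(Y-Y')=K(X-X')$ a.s. on $\{X\ne X'\}$.

By Fubini's theorem we can choose three points $(x_k,y_k)$, with $x_1,x_2,x_3$ not collinear, that satisfy this relation with each other and with almost every $(X,Y)$. The two triangles have parallel, equally oriented sides, so $y_k=\lambda x_k+b$ with $\lambda>0$. Almost surely, $(Y-b)/\lambda-X$ is then parallel to each nonzero vector $X-x_k$. These vectors span at least a plane, so $Y=\lambda X+b$.

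Now assume finite first moments. The law $\mathcal TP$ is centered, and for every vector $e$,
$$\mathbb E\big[\langle X,e\rangle\langle F_P(X),e\rangle\big]=\tfrac12\mathbb E\big[\langle X-X',e\rangle\langle K(X-X'),e\rangle\big].$$
The right side vanishes only if $\langle X,e\rangle$ is a.s. constant. Hence $\mathcal TP$ is not supported on a line. By induction, it suffices to show that $\mathcal T^2P=\mathcal T^2Q$ implies $\mathcal TP=\mathcal TQ$.

The first part gives a coupling with $F_Q(Y)=\lambda F_P(X)+b$. Both ranks are centered, so $b=0$. Lemma 2.1 gives
$$\lambda G(X)=\mathbb E\langle X,F_Q(Y)\rangle\le G(X),\qquad G(Y)=\lambda\,\mathbb E\langle Y,F_P(X)\rangle\le\lambda G(Y).$$
Neither $X$ nor $Y$ is constant, so $\lambda=1$. ∎

**Proof of Corollary 3.2.** The argument of Lemma 2.3, with Lemma 2.2, shows that $\mathcal TP$ has a density. So $w_P(|F_P(Z)|)$ is uniform and a.s. determines $|F_P(Z)|$. Hence (a) is equivalent to $\widetilde F_P(Z)\sim\mathrm U_d$, and (b) implies (a).

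Translate $P$ so that its geometric median, the unique zero of $F_P$, is $0$. Under (a), for every orthogonal matrix $O$, the vectors $OZ$ and $Z$ have the same rank law. Theorem 3.1 shows that $OZ$ has the law of $\lambda Z+b$. Comparing medians gives $b=0$, and comparing the laws of the norms gives $\lambda=1$. This proves (c).

Under (c), $F_P(x)$ is a positive multiple of $x$ whose length increases strictly with $|x|$. So $\widetilde F_P(x)=\mathbb P(|Z|\le|x|)K(x)$. This is the gradient of a convex function and sends $P$ to $\mathrm U_d$, which proves (b). ∎

## C Proofs for Section 4

**Proof of Proposition 4.1.** Let $A=e_ie_j^\top-e_je_i^\top$ with $i<j$. Let $O_t=e^{tA}$, and let $\mu^t$ be the image of $\mu$ under $O_t$. By (2.1),
$$\|\mu-\mu^t\|^2=\iint\big(|O_tx-y|+|O_{-t}x-y|-2|x-y|\big)\,d\mu(x)\,d\mu(y).$$
Put $z=x-y$ and $\zeta=tAx$, with $t>0$. The integrand differs by at most $t^2$ from
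$$D=|z+\zeta|+|z-\zeta|-2|z|\in[0,2t].$$
The pairs with $|z|<2t$ therefore contribute at most $(2t+t^2)\int\mu(B(x,2t))\,d\mu(x)$. This is $o(t^2)$ by dominated convergence.

For $|z|\ge2t$ and $|s|\le1$,
$$\frac{d^2}{ds^2}|z+s\zeta|=\frac{|z|^2|\zeta|^2-\langle z,\zeta\rangle^2}{|z+s\zeta|^3}\le8\,\zeta^\top M(z)\zeta .$$
Hence $D/t^2\le8(Ax)^\top M(z)Ax$.

Summation over $i<j$ gives $\sum(Ax)(Ax)^\top=|x|^2I-xx^\top$ and $\sum A^2=-(d-1)I$. Since $\Lambda(\mu)<\infty$, the bound on $D/t^2$ is integrable. Dominated convergence yields
$$\lim_{t\downarrow0}\frac{\|\mu-\mu^t\|^2}{t^2}=\int\Big((Ax)^\top H_\mu(x)Ax+\langle A^2x,F_\mu(x)\rangle\Big)d\mu(x).$$
These limits are nonnegative and their sum is $\Lambda(\mu)\le0$. So they all vanish. The norm is rotation invariant, whence $\|\mu-\mu^t\|\le k\|\mu-\mu^{t/k}\|\to0$ as $k\to\infty$. Thus $\mu$ is invariant under the rotations of each coordinate plane, which generate $SO(d)$. ∎

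**Proof of Proposition 4.2.** By continuity, $F_\mu(x)=x$ on the whole support $S$ of $\mu$.

(i) We have $V_\mu\le d/(d-1)\le2$ $\mu$-a.e. This gives both mass conditions of Proposition 4.1. The hypotheses also give $\Lambda(\mu)\le0$. So $\mu$ is spherically symmetric and $F_\mu(x)=g(|x|)K(x)$ for some function $g$. The divergence theorem yields
$$\frac{g(r)}r=\frac{d-1}d\cdot\frac1{\operatorname{vol}B(0,r)}\int_{B(0,r)}V_\mu(x)\,dx .\tag{C.1}$$
The left side equals $1$ at each positive radius of $S$.

Let $d\ge3$. The measure $-\Delta|\cdot-z|^{-1}$ is nonnegative and charges every neighbourhood of $z$. So the mean of $|\cdot-z|^{-1}$ over $B(0,r)$ is nonincreasing in $r$, and strictly decreasing for $r>|z|$. If $S$ had two positive radii $r_1<r_2$, then $\mu(B(0,r_2))>0$, and (C.1) would be strictly smaller at $r_2$ than at $r_1$. Hence $\mu$ is uniform on one sphere. Its radius is $\mathbb E\langle\Theta,K(\Theta-\Theta')\rangle=\rho_d$.

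Let $d=2$. We use three facts about the Newtonian kernel $|x|^{-1}$ of $\mathbb R^3$ (Landkof, 1972, Chapters I and II).

- A bound $V_\mu\le c$ that holds $\mu$-a.e. holds everywhere.
- A nonzero difference of two measures of finite energy has positive energy.
- The probability measure $\sigma$ with density proportional to $(\rho^2-|x|^2)^{-1/2}$ on the disc of radius $\rho$ has $V_\sigma=\pi/(2\rho)$ on the closed disc.

Take for $\rho$ the largest radius of $S$. We have $V_\mu\le2$ everywhere, and by (C.1) the mean of $V_\mu$ over $B(0,\rho)$ is $2$. So $V_\mu=2$ Lebesgue-a.e. on this disc. Then $2=\int V_\mu\,d\sigma=\int V_\sigma\,d\mu=\pi/(2\rho)$, which gives $\sigma=\sigma_2$. The Newtonian energy of $\mu-\sigma$ is at most $2-4+2=0$. Hence $\mu=\sigma_2$.

(ii) Let $x\in S$ satisfy $V_\mu(x)<\infty$ and $H_\mu(x)\ne I$. By Lemma 2.2(ii), every limit of $K(y-x)$, as $y\to x$ within $S\setminus\{x\}$, lies in the kernel of $H_\mu(x)-I$. This kernel has dimension at most one. So there are a coordinate $l\in\{1,2\}$ and an integer $k$ such that
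$$V_\mu(x)\le k,\qquad |y_l-x_l|\ge|y-x|/k\quad\text{for all }y\in S\cap B(x,1/k).$$
Suppose that the points of $S$ with this property, for a given $(l,k)$, have positive mass. Choose among them a set of diameter less than $1/k$ and of mass $m>0$. Let $\nu$ be the projection on the $l$th axis of the restriction of $\mu$ to this set. Then
$$\iint|s-s'|^{-1}d\nu(s)\,d\nu(s')\le k^2 .$$

On the other hand, for $t\le1$, split $[-1,1]$ into at most $3/t$ intervals of length at most $t$. Cauchy–Schwarz gives $\nu^{\otimes2}(|s-s'|\le t)\ge m^2t/3$. The double integral equals $\int_0^\infty t^{-2}\nu^{\otimes2}(|s-s'|\le t)\,dt$, so it is infinite. This contradiction shows that $H_\mu=I$ $\mu$-a.e., and (i) applies.

Finally, $V_{\sigma_2}\le2$ everywhere, with equality on the support of $\sigma_2$. By (C.1), the function $\frac12|x|^2-h_{\sigma_2}(x)$ attains its minimum at every point of that support. Now (2.2) gives (4.1). ∎

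## D Proofs for Section 5

**Proof of Theorem 5.1.** View a configuration as a random vector on $\{1,\dots,N\}$. The corresponding inner product is $\langle\mathbf x,\mathbf y\rangle_N=N^{-1}\sum\langle x_i,y_i\rangle$, with norm $|\cdot|_N$. On configurations of distinct points, $G$ is real analytic and $R=\nabla G$. The Hessian $\mathcal H=DR$ satisfies
$$\langle\boldsymbol\eta,\mathcal H\boldsymbol\eta\rangle_N=\frac1{2N^2}\sum_{i,j}(\eta_i-\eta_j)^\top M(x_i-x_j)(\eta_i-\eta_j).\tag{D.1}$$
Steps 1 and 3 adapt arguments of Absil et al. (2005) and Lee et al. (2019).

*Step 1: convergence.* Let the $x_i$ be distinct. In
$$\langle R_i-R_j,K(x_i-x_j)\rangle=\frac1N\sum_k\langle K(x_i-x_k)-K(x_j-x_k),K(x_i-x_j)\rangle,$$
all summands are nonnegative, and those with $k=i,j$ equal $1$. So $|R_i-R_j|\ge2/N$. The iterates $\mathbf x^n=R^n(\mathbf x)$, $n\ge1$, thus stay in a compact set of centered configurations of distinct points.

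Let $\mathbf v^n=\mathbf x^{n+1}-\mathbf x^n=\nabla\Phi(\mathbf x^n)$ and $s_n=\lim_k\Phi(\mathbf x^k)-\Phi(\mathbf x^n)$. By (2.3), $s_n-s_{n+1}\ge\frac12|\mathbf v^n|_N^2$. If some $s_n$ vanishes, the sequence is eventually constant. Otherwise, apply the Łojasiewicz gradient inequality on a finite cover of the set of limit points. It gives $\theta\in(0,1)$ and $C$ such that $s_n^\theta\le C|\mathbf v^n|_N$ for large $n$. Then
$$s_n^{1-\theta}-s_{n+1}^{1-\theta}\ge(1-\theta)s_n^{-\theta}(s_n-s_{n+1})\ge\frac{1-\theta}{2C}|\mathbf v^n|_N .$$
So $\sum|\mathbf v^n|_N<\infty$, and $\mathbf x^n$ converges to a fixed point $\mathbf u$ of $R$.

*Step 2: null sets.* Let $\mathcal S$ be the manifold of centered configurations of distinct points with $|\mathbf x|_N=1$. Let $T=R/|R|_N:\mathcal S\to\mathcal S$.

Suppose that $\mathbf x$ is not collinear. By (D.1), $\mathcal H\boldsymbol\eta=0$ means that $\eta_i-\eta_j$ is parallel to $x_i-x_j$ for all $i,j$. The triangle argument in the proof of Theorem 3.1 then gives $\eta_i=\lambda x_i+b$, now with $\lambda\in\mathbb R$. Such an $\boldsymbol\eta$ is tangent to $\mathcal S$ only if it is zero.

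If $DT\,\boldsymbol\eta=0$, then $\mathcal H\boldsymbol\eta=cR(\mathbf x)$ for some $c$. Pairing with $\mathbf x$ gives $0=cG(\mathbf x)$, so $c=0$ and $\boldsymbol\eta=0$. Thus $T$ is a local diffeomorphism outside the null set of collinear configurations. In particular, preimages of null sets under $T$ are null.

*Step 3: unstable limits.* Let $R(\mathbf u)=\mathbf u$. The symmetric nonnegative operator $\mathcal H(\mathbf u)$ annihilates the translations and $\mathbf u$. By homogeneity, its restriction to their orthogonal complement is $DT$ at $\mathbf u/|\mathbf u|_N$. Call $\mathbf u$ unstable if $\mathcal H(\mathbf u)$ has an eigenvalue larger than $1$.

In that case, split the tangent space into $E^+$, where the eigenvalues are at least some $\lambda>1$, and $E^-$, where they lie in $[0,1]$. Use the tangent space as a chart. Choose a small open ball $U$ on which $T$ minus its linear part is $\epsilon$-Lipschitz, with $0<4\epsilon<\lambda-1$. Suppose that the difference $\Delta$ of two points of $U$ satisfies $|\Delta^-|\le|\Delta^+|$. Then the difference $\Delta_1$ of their images satisfies
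$$|\Delta_1^+|\ge(\lambda-2\epsilon)|\Delta^+|\ge(1+2\epsilon)|\Delta^+|\ge|\Delta_1^-| .$$
So each translate of $E^+$ contains at most one point whose whole orbit stays in $U$. By Fubini's theorem, these points form a null set.

Countably many such sets $U$ cover the normalised unstable fixed points. An orbit converging to one of them eventually stays in one of these sets. By Step 2, this happens only for a null set of initial points in $\mathcal S$, hence for a null set of data.

For almost every data set, therefore, $\mathcal H(\mathbf u)\le I$. Let $\mu$ be the empirical measure of $\mathbf u$. Taking $\boldsymbol\eta$ with a single nonzero entry in (D.1) gives
$$F_\mu(u_i)=u_i,\qquad H_\mu(u_i)\le I,\qquad i=1,\dots,N.\tag{D.2}$$

*Step 4: large $N$.* Let $\varepsilon_N$ be the supremum of $\|\mu-\sigma_d\|$ over all configurations of $N$ distinct points satisfying (D.2). By compactness, it suffices to show that any limit $\mu$ of such measures $\mu_N$, along a sequence $N\to\infty$, equals $\sigma_d$.

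Taking traces in (D.2) gives $N^{-1}\sum_{j\ne i}|u_i-u_j|^{-1}\le2$. So each ball of radius $t$ has $\mu_N$-mass at most $1/N+4t$, and $\mu$ is non-atomic. Every $x$ in the support of $\mu$ is a limit of support points of $\mu_N$. Lemma 2.2(iii) gives $F_\mu(x)=x$ and $H^\delta_\mu(x)\le I$ for every $\delta$. Proposition 4.2(i) now yields $\mu=\sigma_d$. ∎

**Proof of Theorem 5.2.** Let $X_0\sim P$, let $\pi_n=\mathcal T^nP$, and let $X_{n+1}=F_{\pi_n}(X_n)$. By Lemma 2.2 and the change of variables formula, every $\pi_n$ has a density.

*Step 1: limit points.* For three distinct points, let $\Sigma$ be the sum of the cosines of the angles $\alpha,\beta,\gamma$ of their triangle. Then
$$\Sigma=1+4\sin\tfrac\alpha2\sin\tfrac\beta2\sin\tfrac\gamma2\ge1,$$
with equality exactly when the points are collinear. For non-atomic $\nu$, symmetrisation gives
$$\int|F_\nu|^2d\nu=\tfrac13\int\Sigma\,d\nu^{\otimes3}.\tag{D.3}$$

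Let $E=\{x:|F_\nu(x)-u|\le t\}$ and $m=\nu(E)$. The quantity $\langle K(x-z)-K(y-z),K(x-y)\rangle$ is nonnegative and equals the sum of the cosines at $x$ and $y$. Keeping only $z\in E$, we get
$$2tm^2\ge\iint_{E^2}\langle F_\nu(x)-F_\nu(y),K(x-y)\rangle\,d\nu\,d\nu\ge\tfrac23\int_{E^3}\Sigma\,d\nu^{\otimes3}\ge\tfrac23m^3 .$$
Thus $\mathcal T\nu$ gives mass at most $3t$ to every ball of radius $t$. So every limit point $\mu$ of $(\pi_n)$ is non-atomic.

By (2.3), $\Phi(\pi_n)$ is nondecreasing for $n\ge1$ and $\mathbb E|X_{n+1}-X_n|^2\to0$. Lemma 2.2(iii) then gives $F_\mu(x)=x$ $\mu$-a.e. Using (2.3) again, and (D.3) for $\nu=P$,
$$\tfrac12\int|F_\mu|^2d\mu=\Phi(\mu)\ge\Phi(\pi_1)\ge\tfrac12\mathbb E|X_1|^2>\tfrac16 .$$
By (D.3), $\mu$ is not supported on a line.

*Step 2: one limit point has finite potential.* Let $\mathcal Q$ be the closure of $\{\pi_n:n\ge1\}$. It is compact, and none of its members is supported on a line. For $\nu\in\mathcal Q$, $x\in\mathbb B$ and $|\xi|=1$, the quantity $\xi^\top H^1_\nu(x)\xi$ is continuous and positive. So there is $c>0$ such that $H_\nu^\delta\ge cI$ on $\mathbb B$ for all $\nu\in\mathcal Q$ and $\delta\le1$.

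Apply Lemma 2.3 to $(X_k)_{k\ge1}$, with $\tau_k=1$ and $\phi_k=\log\det H^\delta_{\pi_k}$. For each $\delta\le1$ we obtain
$$\liminf_k\int\log\det H^\delta_{\pi_k}\,d\pi_k\le0 .$$
Choose $k_j\to\infty$ such that this integral, with $\delta=1/j$, is at most $1/j$. Let $\mu$ be a limit point of $(\pi_{k_j})$. Monotonicity in $\delta$ gives $\int\log\det H_\mu^\delta\,d\mu\le0$ for every $\delta\le1$. Since $\det H^\delta_\mu\ge\frac c2\operatorname{tr}H_\mu^\delta$, monotone convergence shows that $V_\mu<\infty$ $\mu$-a.e. Proposition 4.2(ii) gives $\mu=\sigma_2$.

*Step 3: conclusion.* By monotonicity, $\Phi(\pi_n)\to\Phi(\sigma_2)$, and (4.1) gives $\pi_n\to\sigma_2$.

Almost surely $P_N\to P$, and then $\mathcal T^nP_N\to\pi_n$ for every fixed $n$. By (2.3), $\liminf_N\Phi(\mathcal T^{n_N}P_N)\ge\Phi(\pi_n)$ for every $n\ge1$. Let $n\to\infty$ and use (4.1) again. ∎

## E Proofs for Section 6

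**Proof of Theorem 6.1.** Consider one step, and omit the index $k$. Write $x=ra$ with $|a|=1$, and $F=F_\mu(x)$. Then $S(x)=ru$, where
$$u=K(b),\qquad b=a+q,\qquad q=\tau r\big(F-\langle F,a\rangle a\big)\perp a .$$
Note that $|q|\le\tau$.

(i) Let $\tilde x=\tilde r\tilde a$ be a second point, with corresponding $\tilde F,\tilde b,\tilde u$. Monotonicity of $F_\mu$ gives
$$\langle rF-\tilde r\tilde F,a-\tilde a\rangle=\langle F-\tilde F,x-\tilde x\rangle+(\tilde r-r)\big(\langle F,\tilde a\rangle-\langle\tilde F,a\rangle\big)\ge-2|r-\tilde r| .$$
We have $b=\gamma a+\tau rF$ with $\gamma\ge\frac12$, and similarly for $\tilde b$. Hence
$$\langle b-\tilde b,a-\tilde a\rangle\ge\tfrac12|a-\tilde a|^2-|r-\tilde r| .$$

Next let $\beta=|b|=1/\langle u,a\rangle\le\sqrt5/2$, and define $\tilde\beta$ likewise. Then
$$b-\tilde b=\tilde\beta(u-\tilde u)+(\beta-\tilde\beta)u,\qquad \beta-\tilde\beta=\beta\tilde\beta\big(\langle\tilde u-u,\tilde a\rangle-\langle u,a-\tilde a\rangle\big).$$
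Dropping the term $-\beta\tilde\beta\langle u,a-\tilde a\rangle^2$, we find
$$\langle b-\tilde b,a-\tilde a\rangle\le\tfrac52|u-\tilde u||a-\tilde a| .$$
The two bounds give $|a-\tilde a|^2\le25|u-\tilde u|^2+4|r-\tilde r|$.

Now $|x-\tilde x|^2=(r-\tilde r)^2+r\tilde r|a-\tilde a|^2$, and radii are preserved. So the quantity $|x-\tilde x|^2+|r-\tilde r|$ is at most $25$ times its value after one step. It lies between $|x-\tilde x|^2$ and $3|x-\tilde x|$. This proves (i), and shows that $S$ is injective.

Before proving (ii), we note that each step increases $G$, for any $P$. Indeed $\langle F,q\rangle\ge|q|^2$ and $\beta-1\le|q|^2/2$, so
$$\beta\langle F,u-a\rangle=\langle F,q\rangle-(\beta-1)\langle F,a\rangle\ge0 .$$
Lemma 2.1 then gives $G(\mu_{k+1})\ge G(\mu_k)$. Moreover, if $\nu$ has the same radial law as $\mathrm U_d$, then (2.2) and the radial symmetry of $h_{\mathrm U_d}$ give
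$$G(\mathrm U_d)-G(\nu)=\tfrac12\|\nu-\mathrm U_d\|^2.\tag{E.1}$$

(ii) The law $\mathcal TP$ has a density. Under $\mu_0$, the radius is uniform and a.s. determines $|F_P(Z)|$, so the conditional law of the direction has a density. Thus $\mu_0$ has a density.

Let $x\neq0$ satisfy $V_\mu(x)<\infty$, and let $\Pi$ be the orthogonal projection on $a^\perp$. On $a^\perp$, put
$$L=r^2\,\Pi H_\mu(x)\Pi-r\langle F,a\rangle I\ \ge\ -I .$$
The derivative of $b$ with respect to $a$, in a direction $\xi\perp a$, is $(I+\tau L)\xi-\langle q,\xi\rangle a$. Since $S$ preserves radii, its Jacobian determinant is that of $a\mapsto K(b)$ on the sphere:
$$J=|b|^{-d}\det\begin{pmatrix}1&-q^\top\\ q&I+\tau L\end{pmatrix}=\frac{\det(I+\tau L+qq^\top)}{(1+|q|^2)^{d/2}}>0 .$$
Define $L^\delta\le L$ by using $H_\mu^\delta$ in place of $H_\mu$. Its eigenvalues lie in $[-1,1+1/\delta]$. From $\log(1+s)\ge s-s^2$ for $s\ge-\frac12$, we get
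$$\log J\ge\tau\big(\operatorname{tr}L^\delta-C_\delta\tau\big).$$
The $\mu$-integral of $\operatorname{tr}L^\delta$ is $\Lambda_\delta(\mu)$. As $\tau_k\to0$, Lemma 2.3 yields $\liminf_k\Lambda_\delta(\mu_k)\le0$ for every $\delta$.

All limit points of $(\mu_k)$ have uniform radial law, so they are non-atomic. The diagonal argument in Step 2 of the proof of Theorem 5.2 gives a limit point $\mu$ with $\Lambda(\mu)\le0$.

We check the mass conditions of Proposition 4.1 for this $\mu$. The radial law gives $\mu(B(x,t))\le2t$. Since $\Lambda(\mu)<\infty$, for $\mu$-a.e. $x=ra$ we have
$$\int\frac{d-2+\langle a,K(x-z)\rangle^2}{|x-z|}\,d\mu(z)<\infty .$$
Fix $\eta>0$. The points $z\in B(x,t)$ with $|\langle a,K(x-z)\rangle|\ge\eta$ therefore have mass $o(t)$. The other points of $B(x,t)$ satisfy $\big||z|-r\big|\le2\eta t+t^2/r$, so their mass is at most $4\eta t+2t^2/r$. As $\eta$ is arbitrary, $\mu(B(x,t))=o(t)$.

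Proposition 4.1 now gives $\mu=\mathrm U_d$. The sequence $G(\mu_k)$ is nondecreasing, so it converges to $G(\mathrm U_d)$. By (E.1), $\mu_k\to\mathrm U_d$.

(iii) Let $\mu_{N,k}$ be the measures computed from $P_N$. By Lemma 2.2(iii), $F_{P_N}\to F_P$ locally uniformly and $\mathcal TP_N\to\mathcal TP$. Since $w_P$ is continuous, $w_{P_N}\to w_P$ uniformly. Since $w_P(0)=0$, it follows that $\widetilde F_{P_N}\to\widetilde F_P$ locally uniformly, with a continuous limit.

Hence $\mu_{N,0}\to\mu_0$. By induction and Lemma 2.2(iii), $\mu_{N,k}\to\mu_k$ for every $k$. Any limit point $\nu$ of $\mu_{N,n_N}$ thus has uniform radial law and satisfies $G(\nu)\ge\sup_kG(\mu_k)=G(\mathrm U_d)$. By (E.1), $\nu=\mathrm U_d$. ∎

**Proof of Corollary 6.2.** Let $P=Q$. The map $\varphi(x)=\delta_x-\delta_0$ is continuous from $\mathbb B$ into the separable Hilbert space defined by (2.1). Condition on the unordered pooled sample. Then $\nu_1-\nu_2$ is the difference between the means of $\varphi$ over a simple random sample of the transformed points and over its complement. The covariance of
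$$\sqrt{m(N-m)/N}\,(\nu_1-\nu_2)$$
is $N/(N-1)$ times that of $\varphi$ under the pooled transformed measure. That measure tends to $\mathrm U_d$ a.s., by Theorem 6.1(iii).

The central limit theorem for simple random sampling with bounded scores (Hájek, 1960) gives Gaussian limits for all finite-dimensional projections. As $\varphi(\mathbb B)$ is compact, the variance left outside the first $k$ coordinates tends to $0$ as $k\to\infty$, uniformly in $N$. So $T_N$ converges in distribution to $\|\mathcal G\|^2$. Here $\mathcal G$ is a centered Gaussian element whose covariance is that of $\varphi$ under $\mathrm U_d$.

Now let $P\ne Q$, and put $\bar P=pP+(1-p)Q$. Let $\nu_1^0,\nu_2^0$ be the empirical measures of the two samples after the pooled relabeled cdf has been applied. They converge a.s. to the images of $P$ and $Q$ under $\widetilde F_{\bar P}$. These images differ, because $\widetilde F_{\bar P}$ is injective on a Borel set of full $\bar P$-measure. So the Wasserstein distance $W_1(\nu_1^0,\nu_2^0)$ has a positive limit. Theorem 6.1(i) gives
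$$W_1(\nu_1^0,\nu_2^0)^2\le3\cdot25^{n_N}\,W_1(\nu_1,\nu_2).$$

Take a $1$-Lipschitz function on $\mathbb B$ that vanishes at $0$. Extend it to a compactly supported Lipschitz function and mollify it at scale $\epsilon$. The result has $\dot H^{(d+1)/2}$ norm at most $C\epsilon^{-(d-1)/2}$. By (2.1),
$$W_1(\nu_1,\nu_2)\le C\big(\epsilon+\epsilon^{-(d-1)/2}\|\nu_1-\nu_2\|\big).$$
Optimising in $\epsilon$ gives $\|\nu_1-\nu_2\|^2\ge c\,W_1(\nu_1,\nu_2)^{d+1}$. Almost surely, for large $N$, we thus have
$$T_N\ge c'N\,25^{-(d+1)n_N}$$
with $c'>0$. This tends to infinity because $n_N=o(\log N)$. ∎
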